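\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\val}{val}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Zb}{\overline{\mathbb Z}_p}
\newcommand{\Lb}{\overline{\Lambda}}
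\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fM}{\mathfrak M}
\newcommand{\bn}{\mathbf n}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Congruence modules]{A short computation of the congruence modules of Hilbert Eisenstein series}
\author{Claude}
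\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shih showed that the two congruence modules of a $\Lambda$-adic Hilbert Eisenstein series are cut out by a Deligne--Ribet $p$-adic $L$-function. We give a simpler proof in three steps. First, one local integral determines the constant terms. Second, at each finite level, differences of constant terms are given by Hecke operators, and in a suitable weight the constant term map has an equivariant integral section. Third, a compactness lemma transfers these two facts to $\Lambda$. No control theorem for non-cuspidal forms and no description of the ordinary cusps is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider an exact sequence $0\to X\to Y\xrightarrow{\pi}Z\to0$ of torsion-free modules over a domain, and a section $s$ of $\pi$ defined over the quotient field. The \emph{congruence module} $Z/\pi(Y\cap s(Z))$ measures how far $s$ is from being integral. Ohta \cite{Oht} determined the congruence modules of $\Lambda$-adic Eisenstein series over $\Q$, and Shih \cite{Shih} did so over totally real fields. Results of this kind underlie Ohta's approach to the Iwasawa main conjecture, and also Sharifi's conjecture (see \cite{Sha}). Our purpose is to give a simpler proof of Shih's theorem.

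The statement involves the following objects.
\begin{itemize}
\item $F$ is a totally real field of class number $h_F$, and $p$ is an odd prime unramified in $F$. Put $u=1+p$. For an ideal $\fa$ prime to $p$ write $\Nm\fa=\omega(\fa)u^{s(\fa)}$, where $\omega$ is the Teichm\"uller character. For a $p$-power root of unity $\zeta$ put $\rho_\zeta(\fa)=\zeta^{s(\fa)}$.

\item $\chi_1,\chi_2$ are primitive narrow ray class characters of conductors $\fn_1,\fn_2$, with $\chi_1\chi_2$ totally even and $\fn_2$ prime to $p$. We write $\fn$ for the prime-to-$p$ part of $\fn_1\fn_2$ and assume $\fn_1\fn_2\mid\fn p$. Products of characters are taken primitive, and $\xi=\chi_1\chi_2^{-1}\omega^2$.

\item $\fo=\Z_p[\chi_1,\chi_2]$ and $\Lambda=\fo[[T]]$, with quotient field $Q$. Evaluation at $T=\zeta u^{k-2}-1$ is denoted by $v_{k,\zeta}$.

\item $M\supset S$ are the modules of ordinary $\Lambda$-adic modular forms and cusp forms of tame level $\fn$ and character $\chi_1\chi_2$. Their Hecke algebras are $\cH$ and $h$.

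\item $\cE$ is the $\Lambda$-adic Eisenstein series of $(\chi_1,\chi_2)$, and $\lambda:\cH\to\Lambda$ is its system of eigenvalues. Put $\cI=\ker\lambda$, and let $\fM$ be the maximal ideal containing $\cI$. Their images in $h$ are $I$ and $\fm$.

\item $\cL_0\in Q$ is the Deligne--Ribet function \cite{DR}, so that $v_{k,\zeta}(\cL_0)=L_p(1-k,\xi\rho_\zeta)$. It lies in $\Lambda$ if $\xi\ne1$, and in $(u^2(1+T)-1)^{-1}\Lambda$ if $\xi=1$. Define coprime elements $A,B\in\Lambda$ by
\begin{equation}\label{eq:L}
\frac AB=\cL:=\cL_0\prod_{\fq\mid\fn,\ \fq\nmid\cond(\xi)}\bigl(1-\chi_1^{-1}\chi_2(\fq)(1+T)^{-s(\fq)}\Nm(\fq)^{-2}\bigr).
\end{equation}
\end{itemize}
When $\xi=1$, every Euler factor in \eqref{eq:L} is divisible by $u^2(1+T)-1$. So we can take $B=1$ and $A=\cL$, unless $\fn=1$ and $\xi=1$. In that one case $(\chi_1,\chi_2)$ is an unramified twist of $(\omega^{-2},1)$, and we assume, as in \cite[\S4.2]{Shih}, that the pole is present:
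\begin{equation}\label{eq:pole}
B=u^2(1+T)-1\quad\text{if $\fn=1$ and $\xi=1$.}
\end{equation}
Remark~\ref{rem:pole} shows that the following theorem would otherwise be false in that case.

\begin{thm}[Shih]\label{thm:1}
Suppose that $\chi_1\chi_2^{-1}\omega(\fp)\ne1$ for at least one prime $\fp\mid p$, and that $p\nmid h_F\cdot\#(\cO_F/\fn)^\times$. Then the sequences
\begin{equation}\label{eq:seq}
0\to S_\fM\to M_\fM\xrightarrow{C_0}\Lambda\to0,\qquad
0\to\cI_\fM\to\cH_\fM\xrightarrow{\lambda}\Lambda\to0
\end{equation}
are exact, and each has congruence module $\Lambda/(A)$.
\end{thm}

Here $C_0$ is the constant term map (see \S\ref{sec:part2}). The sections are the Hecke-equivariant ones; the first sends $1$ to $\cE/\cL$.

\begin{thm}[Shih]\label{thm:2}
If $p\nmid h_F$, then $\lambda$ induces an isomorphism $h_\fm/I\cong\Lambda/(A)$.
\end{thm}

Both theorems are deduced from Theorem~\ref{thm:general}, which also allows $\cE$ to be congruent to other Eisenstein series. They have the following consequence.

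\begin{cor}\label{cor}
Under the hypotheses of Theorem~\ref{thm:1}, all terms of \eqref{eq:seq} are free over $\Lambda$, and $\Ann_{\cH_\fM}(\cI)$ is free of rank one. If $B=1$, the pairing $(t,\cF)\mapsto C(1,t\cF)$ between $\cH_\fM$ and $M_\fM$ is perfect.
\end{cor}

Two details differ from the printed text of \cite{Shih}. First, \eqref{eq:L} agrees with \cite[\S3.4]{Shih}, \cite{Laf} and \cite{DK}, whereas the formula for $A$ in \cite[\S6.1]{Shih} inverts the character in the Euler factors and omits the possible denominator of $\cL_0$. Second, the hypothesis there contains $\phi(\Nm\fn)$, which is used in the role of $\#(\cO_F/\fn)^\times$. This condition serves only to make $M_\fM/S_\fM$ of rank one. Our proof gives both congruence modules whenever $p\nmid h_F$ and the first sequence in \eqref{eq:seq} exists, so it covers either reading.

For $F=\Q$, Theorem~\ref{thm:2} goes back to Mazur--Wiles \cite{MW} and Ohta \cite{Oht}. Emerton \cite{Eme} and Lafferty \cite{Laf} proved it without the main conjecture, and Sharifi \cite{Sha} describes an equivariant version. For general $F$, constant terms of Eisenstein series have also been computed by Ozawa \cite{Oza} and Dasgupta--Kakde \cite{DK}. Silliman \cite{Sil}, extending Chai \cite{Cha}, constructed group ring valued forms with prescribed constant terms. These are the works closest to ours. Of their results we assume only Chai's description of the minimal compactification.

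\subsection{Ideas of the proof}
Shih determines the ordinary part of the module of cusps, proves a control theorem for $M$ by means of $p$-adic modular forms, and deduces an exact sequence describing $M/S$. He finds the constant terms of $\cE$ by evaluating intertwining integrals case by case, and reaches the Hecke algebra by duality.

We bypass the description of $M/S$. Only two elements are needed: an operator $t$ with $tS=0$ and $\lambda(t)=A$, and a cusp form congruent to $B\cE$ modulo $A$. Each is a solution of a system of linear equations over $\Lambda$. By compactness it suffices to solve such a system at each level $\fn p^{r+1}$ in \emph{one weight, which we may choose depending on $r$} (Lemma~\ref{lem:approx}).

The first system is solved by the $q$-expansion principle. For the second we must lift constant terms to integral forms with a given character. Since the weight is at our disposal, we can symmetrize forms by multiplying their translates, which introduces no denominators. Finally, in weight $k>2$ the constant term of an Eisenstein series is the section from which it is built. Only one scalar has to be found, and a Gauss sum gives it.

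We quote the classical theory of Hilbert modular forms, the existence of $\cL_0$, the $q$-expansion principle, and the minimal compactification at level prime to $p$. From Hida theory we quote finite generation and the specialization theorem for \emph{cusp} forms with $p$ inverted. Hida's integral duality for cusp forms is used only for Corollary~\ref{cor}. All of these predate \cite{Shih}. The idea of expressing a constant term by a Hecke operator is taken from \cite{Eme,Laf,Shih}.

\subsection{Outline}
Section~\ref{sec:forms} fixes conventions. Section~\ref{sec:aut} computes constant terms, and Section~\ref{sec:lambda} interpolates them and proves the compactness lemma. Section~\ref{sec:geom} contains the two statements at finite level. The main results are proved in Section~\ref{sec:main}.

\subsection{Notation}
We fix an isomorphism $\C\cong\overline{\Q}_p$ and call the elements of $\Zb$ \emph{integral}. The letter $W$ denotes the ring of integers of a finite extension of $\Q_p$. Put $\Lb=\Lambda\otimes_\fo\Zb$ and extend $v_{k,\zeta}$ to it linearly.

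We write $\A$ for the finite adeles of $F$, with absolute value $|\cdot|$, and $\A^p$ for the part away from $p$. An idele $\delta$ generating the different $\fD$ is fixed. Ray class characters are viewed on $\A^\times$, with $\chi(\varpi_\fq)=\chi(\fq)$ at unramified primes. Let $G=\GL_2$, with upper triangular subgroup $P$; a superscript $+$ means totally positive determinant. Put $\bn(x)=\mat1x01$, $\bar\bn(x)=\mat10x1$ and $w=\mat0{-1}10$. The subgroups $K_1(\fc)$ and $K(N)$ of $G(\wh\cO_F)$ consist of the matrices congruent to $\mat**01$ modulo $\fc$ and to $1$ modulo $N$, respectively.

\section{Hilbert modular forms}\label{sec:forms}

\subsection{Adelic Hilbert modular forms}
Let $\mathbf H$ be the product of $[F:\Q]$ upper half planes, and put $j(\gamma,z)=\Nm(cz+d)$ for $\gamma=\mat abcd$. A modular form of weight $k$ is a function $f$ on $\mathbf H\times G(\A)$ that is holomorphic in $z$ (also at the cusps), is right invariant under an open subgroup, and satisfies
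\[
f(\gamma z,\gamma g)=j(\gamma,z)^kf(z,g)\qquad(\gamma\in G(F)^+).
\]
The group $G(\A)$ acts by right translation. With $q^\beta=e^{2\pi i\tr(\beta z)}$, the \emph{expansion of $f$ at $g$} is
\[
f(z,g)=a_0(f)(g)+\sum_{\beta\gg0}a_\beta(f)(g)q^\beta .
\]
The constant term $a_0(f)$ lies in the space $\cB_k$ of functions $\phi$ on $G(\A)$ that are right invariant under an open subgroup and satisfy $\phi(\mat ab0d g)=\Nm(d)^k\phi(g)$ for $\mat ab0d\in P(F)^+$. The cusp forms are the kernel of $a_0$.

Let $M_k(\fc)\supset S_k(\fc)$ be the spaces of forms and cusp forms invariant under $K_1(\fc)$. For $f\in M_k(\fc)$, the normalized coefficients of \cite{Shi} are $C(\beta y\fD,f)=a_\beta(f)(\diag(y,1))$, and the numbers $a_0(f)(\diag(y,1))$ are the \emph{constant terms at infinity}. It suffices to take $y\in(\A^p)^\times$. The form has character $\chi$ if the center acts by $\chi|\cdot|^{-k}$. The Hecke operators, including those at primes dividing $\fc$, are written $T(\fa)$; they satisfy $C(1,T(\fa)f)=C(\fa,f)$. If $y$ generates an integral ideal $\fd$, the translate $f|\fd$ of $f$ by $\diag(y^{-1},1)$ has $C(\fa,f|\fd)=C(\fa\fd^{-1},f)$.

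Let $k>2$ be even, and let $\theta_1,\theta_2$ be primitive characters with totally even product. The Eisenstein series $E_k(\theta_1,\theta_2)$ has level $\cond(\theta_1)\cond(\theta_2)$ and coefficients $\sum_{\fb\mid\fa}\theta_1(\fb)\theta_2(\fa/\fb)\Nm(\fb)^{k-1}$. Its constant term at $\diag(y,1)$ is
\begin{equation}\label{eq:infty}
2^{-[F:\Q]}\theta_2(y\fD)L(1-k,\theta_1\theta_2^{-1})
\end{equation}
if $\cond(\theta_2)=1$, and is zero otherwise \cite[Proposition~3.4]{Shi}. We also have the standard decomposition (see \cite[\S4]{DK})
\begin{equation}\label{eq:decomp}
M_k(\fc)=S_k(\fc)\oplus\bigoplus_{\cond(\theta_1)\cond(\theta_2)\fd\,\mid\,\fc}\C\cdot E_k(\theta_1,\theta_2)|\fd .
\end{equation}

\subsection{Cusps and integral forms}
The cusps of level $K\subset G(\wh\cO_F)$ are the finitely many double cosets in $P(F)^+\backslash G(\A)/K$. By the Iwasawa decomposition and approximation, each of them meets
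\[
G^\circ=\{\diag(a,d)\kappa : a,d\in(\A^p)^\times,\ \kappa\in G(\wh\cO_F)\}.
\]
If $g$ has bottom row $(c,d)$, put $\|g\|=\prod_v\max(|c_v|,|d_v|)$. This is a $p$-adic unit for $g$ in $G^\circ$ or in $G(\A^p)$. For $f$ of level $K$ and even weight $k$, the number
\[
c_x(f)=\|g\|^ka_0(f)(g)
\]
depends only on the cusp $x$ containing $g$, and it is multiplicative in $f$.

Let $\cR(N)$ be the graded $W$-algebra of forms of level $K(N)$ and even weight whose expansions at all $g\in G^\circ$ have coefficients in $W$. We always take $W$ to contain the $N$th roots of unity. The theorem on rationality and bounded denominators (\cite[\S1]{Shi}, \cite[\S6]{Rap}) says that
\begin{equation}\label{eq:rational}
\cR(N)\otimes_W\C\text{ is the ring of all forms of level $K(N)$ and even weight.}
\end{equation}
In particular, for even $k>0$ the space $M_k(\fc)$ has a basis with coefficients in some $W$. So the functionals $C(\fa,\cdot)$, which span its dual, generate a finite free $\Zb$-module. If $p\mid\fc$, the ordinary projector $e=\lim T(p)^{n!}$ preserves the dual lattice, which consists of the forms with all $C(\fa,f)$ integral.

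\section{Automorphic forms}\label{sec:aut}

The formula proved in this section is known \cite{Shih,DK}. We derive it from \eqref{eq:infty} with one local integral.

\subsection{Non-archimedean sections}
Fix a finite place $v$ with uniformizer $\varpi$. Let $\nu,\mu$ be quasi-characters of $F_v^\times$ of conductors $\varpi^{e_1},\varpi^{e_2}$, and put $\eta=\nu/\mu$. Let $[\nu]$ be the function on $\cO_v$ that equals $\nu$ on units, and on non-units equals $0$ if $\nu$ is ramified and $1$ if not. Write the bottom row of $g\in G(F_v)$ as $t(\varpi^{e_1}c,d)$, with $t\in F_v^\times$ and $c,d\in\cO_v$ coprime, and set
\begin{equation}\label{eq:new}
\phi_v(g)=\mu(\det g)\,\eta(t)\,[\mu^{-1}](c)\,[\nu](d).
\end{equation}
This does not depend on the choice of $t$, and $\phi_v(\mat ab0dg)=\mu(a)\nu(d)\phi_v(g)$. Right multiplication by $\mat{\alpha}{\beta}{\varpi^{e_1+e_2}\gamma}{\epsilon}\in K_1(\varpi^{e_1+e_2})$ replaces $(c,d)$ by $(\alpha c+\varpi^{e_2}\gamma d,\ \epsilon d+\varpi^{e_1}\beta c)$, and so leaves $\phi_v$ unchanged. Thus $\phi_v$ is the new vector of Casselman \cite{Cas}. From \eqref{eq:new} we read off that
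\begin{equation}\label{eq:values}
\phi_v(\bar\bn(\varpi^{e_1}))=1,\qquad \phi_v(w)=0\ \text{ if }e_1>0,\qquad
\phi_v(1)=\begin{cases}1&e_2=0,\\0&e_2>0.\end{cases}
\end{equation}

Let $\psi_v$ be an additive character of conductor $\cO_v$, and give $\cO_v$ volume $1$. The Gauss sum $\tau(\nu)=\sum_{y\bmod\varpi^{e_1}}[\nu](y)\psi_v(y/\varpi^{e_1})$ depends only on $\nu|_{\cO_v^\times}$. It divides a power of the residue characteristic.

\begin{lemma}\label{lem:local}
If $|\eta(\varpi)|>\#(\cO_v/\varpi)$, then
\[
\mathrm{Wh}_v(\mu,\nu):=\int_{F_v}\phi_v(w\bn(x))\psi_v(x)\,dx=
\begin{cases}1-\eta(\varpi)^{-1}&e_1=e_2=0,\\ \eta(\varpi)^{-e_1}\tau(\nu)&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
The bottom row of $w\bn(x)$ is $(1,x)$. For $x=\varpi^{-e_1}y$ with $y\in\cO_v$, the value of $\phi_v$ is $\eta(\varpi)^{-e_1}[\nu](y)$. These $x$ contribute $\eta(\varpi)^{-e_1}\tau(\nu)$. For $x=\varpi^{-e_1-j}y$ with $j\ge1$ and $y\in\cO_v^\times$, the value is $\eta(\varpi)^{-e_1-j}[\mu^{-1}](\varpi^j)\nu(y)$. These $x$ contribute nothing unless $e_1=e_2=0$ and $j=1$, in which case they contribute $-\eta(\varpi)^{-1}$.
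\end{proof}

\subsection{Constant terms of Eisenstein series}
Let $k>2$ be even and let $\theta_1,\theta_2$ be as above. Put $\mu=\theta_2$, $\nu=\theta_1|\cdot|^{-k}$ and $\eta=\nu/\mu$. Then $\phi=\prod_v\phi_v$ lies in $\cB_k$.

\begin{prop}\label{prop:const}
We have
\[
a_0(E_k(\theta_1,\theta_2))=2^{-[F:\Q]}\mu(\delta)\,L(1-k,\theta_1\theta_2^{-1})
\prod_{v\mid\cond(\theta_2)}\frac{\mathrm{Wh}_v(1,\eta)}{\mathrm{Wh}_v(\mu,\nu)}\cdot\phi .
\]
\end{prop}

\begin{proof}
Consider the absolutely convergent series
\[
E_\phi(z,g)=\sum_{\gamma\in P(F)^+\backslash G(F)^+}j(\gamma,z)^{-k}\phi(\gamma g)
=\phi(g)+\sum_{b\in F}\Nm(z+b)^{-k}\phi(w\bn(b)g).
\]
By Poisson summation the last sum has no constant term, so $a_0(E_\phi)=\phi$. Its coefficient of $q^1$ is a constant times $\int_\A\phi(w\bn(x)g)\psi(x)\,dx$, where $\psi$ is the character of $\A$ extending $b\mapsto e^{2\pi i\tr b}$. Take $g=\diag(\delta^{-1},1)$ and $\psi_v(x)=\psi(x/\delta_v)$. Since $w\bn(x)g=\diag(1,\delta^{-1})w\bn(\delta x)$, we get
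\[
C(1,E_\phi)=C_k\,\nu(\delta)^{-1}\prod_v\mathrm{Wh}_v(\mu,\nu),
\]
where $C_k$ depends only on $F$ and $k$.

The form $E_\phi$ has level $\cond(\theta_1)\cond(\theta_2)$. Like $\phi$, it has $T(\fq)$-eigenvalue $\theta_2(\fq)+\theta_1(\fq)\Nm(\fq)^{k-1}$ for almost all $\fq$. These eigenvalues determine $(\theta_1,\theta_2)$ and are too large for a cusp form. So \eqref{eq:decomp} gives $E_k(\theta_1,\theta_2)=E_\phi/C(1,E_\phi)$, and this has constant term $\phi/C(1,E_\phi)$.

Apply the same to the pair $(\theta_1\theta_2^{-1},1)$. Its section $\phi'$ has $\phi'(1)=1$, so $1/C(1,E_{\phi'})=2^{-[F:\Q]}L(1-k,\theta_1\theta_2^{-1})$ by \eqref{eq:infty}. It remains to multiply by $C(1,E_{\phi'})/C(1,E_\phi)$. In this ratio the factors at $v\nmid\cond(\theta_2)$ cancel by Lemma~\ref{lem:local}.
\end{proof}

\section{$\Lambda$-adic modular forms}\label{sec:lambda}

\subsection{$\Lambda$-adic modular forms}
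We use the definition of \cite[\S1.2]{Wil}. A $\Lambda$-adic form $\cF$ consists of coefficients $C(\fa,\cF)$ and constant terms at infinity, all in $\Lambda$, subject to the following condition. For all but finitely many $(k,\zeta)$ with $k\ge2$, their images under $v_{k,\zeta}$ are those of a form $\cF_{k,\zeta}\in M_k(\fn p^{j+1})$ of character $\chi_1\chi_2\omega^{2-k}\rho_\zeta$, where $p^j$ is the order of $\zeta$. It is ordinary, or cuspidal, if almost all $\cF_{k,\zeta}$ are.

\begin{thm}[{\cite[Theorems 3 and 1.2.2]{Wil}, \cite[Theorem 3.4]{Hid1}}]\label{thm:hida}
The $\Lambda$-module $M$ is finitely generated. For all sufficiently large $k$ and all $\zeta,r$ with $\zeta^{p^r}=1$, the specializations $\cG_{k,\zeta}$ of the forms $\cG\in S$ span the space of ordinary cusp forms of weight $k$, level $\fn p^{r+1}$ and character $\chi_1\chi_2\omega^{2-k}\rho_\zeta$.
\end{thm}

A nonzero element of $\Lambda$ has finitely many zeros. Hence an element of $M\otimes Q$ (or $S\otimes Q$) whose coefficients and constant terms at infinity lie in $\Lambda$ belongs to $M$ (or $S$). The $T(\fa)$ span $\cH$ over $\Lambda$, and the pairing $(t,\cG)\mapsto C(1,t\cG)$ on $h\times S$ is nondegenerate. It is therefore perfect over $Q$, and the preceding remark gives
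\begin{equation}\label{eq:dual}
S=\Hom_\Lambda(h,\Lambda).
\end{equation}
In particular $S$ is reflexive, hence free.

\begin{lemma}\label{lem:approx}
Consider a possibly infinite system of inhomogeneous linear equations over $\Lambda$, each involving finitely many unknowns. Suppose that for every $r\ge1$ there are an integer $k$ and values of the unknowns in $\Lb$ such that all equations hold after applying $v_{k,\zeta}$, for every $\zeta\neq1$ with $\zeta^{p^r}=1$. Then the system has a solution in $\Lambda$.
\end{lemma}

\begin{proof}
As $\Lambda$ is compact, we may assume that the system is finite. We must then show that a given vector $b\in\Lambda^n$ lies in a given submodule $Y$. For fixed $r$, the values of the unknowns lie in some $W[[T]]$. By Weierstrass division the errors are divisible by
\[
\frac{X^{p^r}-1}{X-1}=\prod_{j=1}^r\frac{X^{p^j}-1}{X^{p^{j-1}}-1}\in(p,T)^r,\qquad X=u^{2-k}(1+T).
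\]
Applying an $\fo$-linear retraction $W\to\fo$ gives $b\in Y+(p,T)^r\Lambda^n$. This holds for all $r$, and $Y$ is closed.
\end{proof}

\subsection{$\Lambda$-adic Eisenstein series}
The series $\cE$ has coefficients
\[
C(\fa,\cE)=\lambda(T(\fa))=\sum_{\fb\mid\fa,\ (\fb,p)=1}\chi_1(\fb)\chi_2(\fa/\fb)\Nm(\fb)(1+T)^{s(\fb)} .
\]
Its constant term at $\diag(y,1)$ is $2^{-[F:\Q]}\chi_2(y\fD)\cL$ if $\fn_2=1$, and is zero otherwise. Thus $B\cE\in M$ (see \cite[\S1.3]{Wil}). If $\zeta$ has order $p^j>1$, then $\cE_{k,\zeta}=E_k(\chi_1\omega^{2-k}\rho_\zeta,\chi_2)$. The conductor of the first character has $p$-part $p^{j+1}$, because $p$ is unramified. Let $\phi_{k,\zeta}$ be the section attached to this pair.

Formula \eqref{eq:new} makes sense for characters with values in $\Lambda^\times$. Apply it at all $v\nmid p$ to
\[
\mu=\chi_2,\qquad \boldsymbol\nu(x)=\chi_1(x)|x|^{-2}(1+T)^{s(x)},\qquad
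\boldsymbol\eta(x)=\xi(x)\bigl(u^2(1+T)\bigr)^{s(x)} .
\]
The product of the local functions is a function $\Phi:G(\A^p)\to\Lambda$. Put $K_r=K_1(\fn p^{r+1})$ and $\Omega_r=P(F)^+G(\A^p)K_r$. By weak approximation, $\Omega_r$ is the set of $g$ whose bottom row $(c,d)$ has $\val_\fp(c)-\val_\fp(d)\ge r+1$ for all $\fp\mid p$.

\begin{prop}\label{prop:family}
There is a unit $\cU\in\Lb^\times$ such that, for even $k>2$ and $\zeta$ of order $p^j>1$,
\[
a_0(\cE_{k,\zeta})=v_{k,\zeta}(\cU\cL)\,\phi_{k,\zeta},\qquad\text{and}\qquad
\phi_{k,\zeta}=v_{k,\zeta}\circ\Phi\ \text{ on }G(\A^p).
\]
For $r\ge j$, the constant term of $\chi_2(p\cO_F)^{r-j}\cE_{k,\zeta}|p^{r-j}$ equals $a_0(\cE_{k,\zeta})$ on $\Omega_r$ and vanishes elsewhere.
\end{prop}

\begin{proof}
Use Proposition~\ref{prop:const} and Lemma~\ref{lem:local}. The $L$-value is $v_{k,\zeta}(\cL_0)$. At $v\mid\fn_2$ the Gauss sums are $p$-adic units independent of $(k,\zeta)$, and $\eta(\varpi_v)$ is the specialization of the unit $\boldsymbol\eta(\varpi_v)$. The remaining factors are $1-\eta(\varpi_v)^{-1}$, for those $v\mid\fn_2$ at which $\xi$ is unramified. A prime dividing $\fn$ but not $\cond(\xi)$ must divide $\fn_2$, so these are the specializations of the Euler factors in \eqref{eq:L}.

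At $\fp\mid p$, formula \eqref{eq:new} gives $\mu(\det g)\eta(d)$ if the bottom row $(c,d)$ of $g$ has $\val_\fp(c)-\val_\fp(d)\ge j+1$, and $0$ otherwise. The other two assertions follow.
\end{proof}

\section{Hilbert modular varieties and integral modular forms}\label{sec:geom}

\subsection{The $q$-expansion principle}

\begin{thm}[{\cite[\S\S4--5]{DR}; see also \cite[\S\S4.1--4.2]{Hid2}}]\label{thm:qexp}
Let $f$ be a modular form invariant under the $p$-component of $K_1(p^r)$. If its expansion at $\diag(y,1)$ is integral for every $y\in(\A^p)^\times$, then so is its expansion at every $g\in G(\A^p)$.
\end{thm}

This is the usual principle, which rests on Ribet's irreducibility theorem, in adelic language. Indeed, the classical form $f(z,\diag(\det g,1))$ has an integral expansion, so it is defined over $\Zb$ on the moduli scheme with a $\mu_{p^r}$-structure and a level structure prime to $p$. By strong approximation, $f(z,g)$ is its transform under an element of $\SL_2(F)$ that lies in $K_1(p^r)$ at $p$. Up to a unit, this transform is its value on a Tate variety with the canonical $\mu_{p^r}$-structure.

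The next statement is a variant of \cite[(0.3)]{DR} that allows cusps ramified away from $p$. Its proof uses the group theory familiar from Ihara's lemma.

\begin{prop}\label{prop:hecke}
Let $k>0$ be even and $g,g'\in\SL_2(\A^p)$. On $M_k(\fn p^{r+1})$, the functional $f\mapsto a_0(f)(g)-a_0(f)(g')$ is a $\Zb$-linear combination of the functionals $C(\fa,\cdot)$.
\end{prop}

\begin{proof}
By duality of lattices, it suffices to show that the functional is integral on every $f$ with all $C(\fa,f)$ integral. Let $V$ be the module of weight $k$ forms that are invariant under $K_1(p^{r+1})$ at $p$ and have integral expansions at all points of $G(\A^p)$. It is stable under $G(\A^p)$.

For $x\in\A^p$, translation by $\bn(x)$ preserves the constant term of $f$ at $\diag(y,1)$ and multiplies the other coefficients by roots of unity. So $\bn(x)f-f\in V$ by Theorem~\ref{thm:qexp}. The stabilizer of $f+V$ in $G(\A^p)$ is therefore an open subgroup containing every $\bn(x)$. Now $\SL_2(F_v)$ is generated by $\bn(F_v)$ and any one element $\bar\bn(c)\ne1$. Hence the stabilizer contains $\SL_2(\A^p)$, and $f(z,g)-f(z,g')$ has an integral expansion.
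\end{proof}

\subsection{The minimal compactification}
For $g\in G^\circ$, the group $\Gamma_N(g)=P(F)^+\cap gK(N)g^{-1}$ acts on $q$-series through its action on $z$. Let $D_N(g)$ be the ring of formal series $a_0+\sum_{\beta\gg0}a_\beta q^\beta$ over $W$ that are invariant under $\Gamma_N(g)$. The exponents of such series lie in a fixed lattice, and $D_N(g)$ is a local domain.

\begin{thm}[{\cite[Theorem 4.3]{Cha}}]\label{thm:chai}
Let $N\ge3$ be prime to $p$. Then $\cR(N)$ is a finitely generated $W$-algebra, and the maps $c_x$ define pairwise disjoint sections of $X=\Proj\cR(N)$ over $W$. For $g\in G^\circ$, expansion at $g$ identifies $D_N(g)$ with the completed local ring of $X$ at the closed point of the corresponding section.
\end{thm}

Chai works with $\SL_2$. The form stated here follows on taking a quotient by a finite group of units; see \cite[\S\S2.5--2.6 and Theorem~3.5.1]{Dia}. For $F=\Q$ see \cite{KM}.

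We pass to arbitrary level by normalization, as is done for modular curves in \cite{KM}.

\begin{lemma}\label{lem:separate}
Let $N'=Np^m$ with $N$ as above. For each cusp $x$ of level $K(N')$ there is a form $f_x\in\cR(N')$ of positive weight with $c_x(f_x)=1$ and $c_{x'}(f_x)=0$ for all $x'\neq x$.
\end{lemma}

\begin{proof}
The ring of complex modular forms is normal, so $\cR(N')[1/p]$ is normal by \eqref{eq:rational}. Modulo a uniformizer of $W$, the ring $\cR(N')$ is reduced, as one sees on expansions. Hence $\cR(N')$ is normal. Its ring of invariants under the finite group $K(N)/K(N')$ is the normal Noetherian ring $\cR(N)$. So $Y=\Proj\cR(N')$ is normal and finite over $X$, and each cusp defines a section of $Y$. We claim that these sections are disjoint.

Suppose that two of them meet at a closed point $y$. By Theorem~\ref{thm:chai} they lie over the same cusp of level $K(N)$. So they are represented by $g$ and $g\kappa$, with $g\in G^\circ$ and $\kappa\in K(N)$. As $Y$ is normal and excellent, $\wh\cO_{Y,y}$ is a domain \cite[7.8.3]{EGA}. It is a direct factor of the base change of $\cO_Y$ to $D_N(g)$. The expansions at $g$ and at $g\kappa$ therefore give two homomorphisms of $D_N(g)$-algebras
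\[
\iota,\iota':\wh\cO_{Y,y}\longrightarrow D_{N'}(g)=D_{N'}(g\kappa).
\]
They are injective, since their source is a domain finite over $D_N(g)$. The finite group $\Gamma_N(g)/\Gamma_{N'}(g)$ acts on the target with invariants $D_N(g)$. By Galois theory, $\iota'=\gamma\circ\iota$ for some $\gamma\in\Gamma_N(g)$. But $\gamma$ preserves constant terms, so the two sections coincide. Complex modular forms separate cusps, so the two cusps are equal. This proves the claim.

Thus for each $x'\ne x$ some form $f\in\cR(N')$ of positive weight has $c_{x'}(f)=0$ and $c_x(f)\in W^\times$. Multiply these forms and rescale.
\end{proof}

The following is a variant of \cite[\S4.5]{Cha} and \cite[Theorem~1]{Sil}. We ask only for some weights, and this makes the proof short.

\begin{prop}\label{prop:section}
Fix an ideal $\fc$. For arbitrarily large even $k$, the map $a_0:M_k(\fc)\to\cB_k^{K_1(\fc)}$ has a linear section $\sigma$ that commutes with the center, such that all $C(\fa,\sigma\phi)$ are integral whenever $\phi$ is integral on $G^\circ$.
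\end{prop}

\begin{proof}
Choose $N'$ as above with $K(N')\subset K_1(\fc)$. The group $\Delta=(\A^p)^\times G(\wh\cO_F)$ acts on the graded ring $\cR(N')$ by $(\gamma f)(z,g)=\|\gamma\|^kf(z,g\gamma)$. The action factors through a finite quotient $\overline\Delta$ and permutes the maps $c_x$.

Choose one cusp $x$ in each orbit, and replace $f_x$ by the product of its translates under the stabilizer of $x$ in $\overline\Delta$. Raise these forms to powers so that they have a common weight $k$, as large as we please. Define $f_x$ for the other cusps by translation. The forms $f_x$ still satisfy Lemma~\ref{lem:separate}, and now $\Delta$ permutes them.

Let $g_x\in G^\circ$ represent $x$, and put $\sigma\phi=\sum_x\|g_x\|^k\phi(g_x)f_x$. This is a section of $a_0$ at level $K(N')$ with the required integrality. It commutes with $\Delta$ and with $F^\times$, hence with $K_1(\fc)$ and with the center.
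\end{proof}

\section{Main results}\label{sec:main}

Put $J=\{\lambda(t):t\in\cH,\ tS=0\}$. This is an ideal of $\Lambda$, and $\lambda$ induces $h/I\cong\Lambda/J$. The hypotheses of Theorem~\ref{thm:1} and the assumption \eqref{eq:pole} are not used until after Theorem~\ref{thm:general}.

\subsection{Proof of main results: Part 1}
We construct the operator and the cusp form announced in the introduction.

\begin{prop}\label{prop:operator}
For $g,g'\in\SL_2(\A^p)$ we have $\cL\cdot(\Phi(g)-\Phi(g'))\in J$. In particular $J\neq0$. Moreover $A\in J$ provided that
\begin{equation}\label{eq:star}
\fn\ne1,\quad\text{or the order of $\xi$ is not a power of $p$,}\quad\text{or }\cL\notin\Lambda .
\end{equation}
\end{prop}

\begin{proof}
Write an unknown $t\in\cH$ in terms of finitely many generators over $\Lambda$, and consider the linear equations
\[
C(1,t\cG)=0\quad(\cG\in S),\qquad B\lambda(t)=A\,(\Phi(g)-\Phi(g')).
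\]
Given $r$, take a large even $k$ and write the functional of Proposition~\ref{prop:hecke} as $\sum y_\fa C(\fa,\cdot)$. It vanishes on cusp forms, and its value on $\cE_{k,\zeta}$ is given by Proposition~\ref{prop:family}. So $\cU^{-1}\sum y_\fa T(\fa)$ satisfies the hypothesis of Lemma~\ref{lem:approx}, and there is a solution $t\in\cH$. It kills $S$, because $C(\fa,t\cG)=C(1,tT(\fa)\cG)=0$. This proves the first assertion.

If $\fn\neq1$, then $\Phi$ takes both values $1$ and $0$ on $\SL_2(\A^p)$ by \eqref{eq:values}, so $\cL\in J$. If $\fn=1$, take $g=\diag(x^{-1},x)$ and $g'=1$, so that
\[
\Phi(g)-\Phi(g')=\xi(x)\bigl(u^2(1+T)\bigr)^{s(x)}-1 .
\]
This is nonzero when $s(x)\ne0$. It is a unit for some $x$ if the order of $\xi$ is not a power of $p$. If $\cL\notin\Lambda$, then $\xi=1$, and it generates $(B)$ when $s(x)\in\Z_p^\times$. Such $x$ exist because $p$ is unramified.
\end{proof}

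\begin{prop}\label{prop:form}
There are $\cF\in M$ and $\cG\in S$ with $B\cE=A\cF+\cG$. Consequently $J\subset(A)$.
\end{prop}

\begin{proof}
Take an unknown $x_\fa$ for each integral ideal $\fa\neq0$. For every finite sum $\sum t_\fa T(\fa)$ with $t_\fa\in\Lambda$ that kills $S$, impose the equation
\begin{equation}\label{eq:system}
\sum_\fa t_\fa\bigl(B\,C(\fa,\cE)-Ax_\fa\bigr)=0 .
\end{equation}
Given $r$, choose $k$ and $\sigma$ by Proposition~\ref{prop:section} for $\fc=\fn p^{r+1}$, with $k>2$ large enough for Theorem~\ref{thm:hida}. Write $\Omega_r$ as a disjoint union of cusps $P(F)^+g_iK_r$ with $g_i\in G(\A^p)$. Let $\epsilon_i\in\cB_k^{K_r}$ be equal to $(\|g_i\|/\|g\|)^k$ on the $i$th cusp and to $0$ elsewhere. It is integral on $G^\circ$, so we may put
\[
x_\fa=\cU\sum_i\Phi(g_i)\,C(\fa,e\sigma\epsilon_i)\in\Lb .
\]
Let $\zeta$ have order $p^j$ with $1\le j\le r$. The function $\phi^\flat=\sum_iv_{k,\zeta}(\Phi(g_i))\epsilon_i$ is the restriction of $\phi_{k,\zeta}$ to $\Omega_r$, extended by zero. It has the same central character as $\phi_{k,\zeta}$. By Proposition~\ref{prop:family},
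\[
\chi_2(p\cO_F)^{r-j}\cE_{k,\zeta}|p^{r-j}-v_{k,\zeta}(\cU\cL)\,\sigma\phi^\flat
\]
is a cusp form of character $\chi_1\chi_2\omega^{2-k}\rho_\zeta$. Its first term has the same image under $T(p)^{r-j}$ as $\cE_{k,\zeta}$. So its ordinary projection is $\cE_{k,\zeta}-v_{k,\zeta}(\cU\cL)e\sigma\phi^\flat$, whose coefficients are $v_{k,\zeta}(C(\fa,\cE)-\cL x_\fa)$. By Theorem~\ref{thm:hida}, this form is killed by the specialization of every operator that kills $S$. Hence \eqref{eq:system} holds after applying $v_{k,\zeta}$.

By Lemma~\ref{lem:approx}, the system has a solution $(x_\fa)$ in $\Lambda$. Then $T(\fa)\mapsto B\,C(\fa,\cE)-Ax_\fa$ is a well-defined linear form on $h$. By \eqref{eq:dual} it comes from some $\cG\in S$. The element $\cF=(B\cE-\cG)/A$ has coefficients $x_\fa$. Its constant terms at infinity are those of $\cE/\cL$, which lie in $\fo$. So $\cF\in M$.

Finally, if $tS=0$, then $B\lambda(t)=A\,C(1,t\cF)$. As $A$ and $B$ are coprime, $A$ divides $\lambda(t)$.
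\end{proof}

\subsection{Proof of main results: Part 2}\label{sec:part2}
Since $J\ne0$, we have $\cE\notin S\otimes Q$. Put $\wt M=M\cap(S\otimes Q\oplus Q\cE)$, and let $\wt\cH\subset h\times\Lambda$ be its Hecke algebra. Define $C_0:\wt M\to Q$ to be the coefficient of $\cE/\cL$. Its kernel is $S$. By Proposition~\ref{prop:family}, the constant term of $\cF'\in\wt M$ at $g\in G(\A^p)$ is $C_0(\cF')\,\cU\Phi(g)$. Thus $C_0$ is the constant term map, written in terms of the vector $\cU\Phi$, one of whose entries is a unit.

\begin{thm}\label{thm:general}
The sequence $0\to S\to\wt M\xrightarrow{C_0}\Lambda\to0$ is exact, with congruence module $\Lambda/(A)$. The congruence module of $\lambda:\wt\cH\to\Lambda$ is $\Lambda/J\cong h/I$, and $J=(A)$ if \eqref{eq:star} holds.
\end{thm}

\begin{proof}
Suppose $\fn=1$. Then $C_0$ is a unit times a constant term at infinity. Suppose $\fn\neq1$. Then Proposition~\ref{prop:operator} gives $t$ with $tS=0$ and $\lambda(t)=\cL$, and $C_0(\cF')=C(1,t\cF')$. In both cases $C_0(\wt M)\subset\Lambda$. The form $\cF$ of Proposition~\ref{prop:form} has $C_0(\cF)=1$, so the sequence is exact.

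We have $C(1,\cE)=1$, and if $B\neq1$ the constant terms of $\cE$ at infinity are units times $A/B$. Hence $\wt M\cap Q\cE=\Lambda B\cE$. Since $C_0(B\cE)=A$, the first congruence module is $\Lambda/(A)$.

As $J\neq0$, we have $\wt\cH\otimes Q=(h\otimes Q)\times Q$, and the equivariant section of $\lambda$ is $c\mapsto(0,c)$. By definition $\wt\cH\cap(0\times\Lambda)=0\times J$, so the second congruence module is $\Lambda/J$. The last assertion combines Propositions~\ref{prop:operator} and~\ref{prop:form}.
\end{proof}

It remains to exclude other Eisenstein series from $M_\fM$. The comparison of characters below is that of Ohta \cite[Lemma~1.4.9]{Oht}, also used in \cite{Shih}.

\begin{lemma}\label{lem:rank}
Under the hypotheses of Theorem~\ref{thm:1}, $M_\fM=\wt M_\fM$.
\end{lemma}

\begin{proof}
As $M/\wt M$ is torsion-free, it suffices to show that $\rank M_\fM\le\rank S_\fM+1$. Take a large $k\equiv2\pmod{p-1}$. Among the forms in $M_k(\fn p)$ of character $\chi_1\chi_2$, let $V$ be the sum of the generalized eigenspaces whose eigenvalues are congruent to those of $\cE_{k,1}$. A maximal independent subset of $M_\fM$ specializes at $(k,1)$ to an independent subset of $V$, because $k$ is large. By Theorem~\ref{thm:hida}, the cuspidal part of $V$ is spanned by the specializations of a basis of $S_\fM$. So we must show that the Eisenstein part of $V$ is a line.

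Suppose that a pair $(\theta_1,\theta_2)$ in \eqref{eq:decomp} contributes to $V$. Then $\theta_1\omega+\theta_2\equiv\chi_1\omega+\chi_2$ on the narrow ray class group modulo $\fn p$. This group has order prime to $p$. By independence of characters, $(\theta_1,\theta_2)$ is $(\chi_1,\chi_2)$ or $(\chi_2\omega^{-1},\chi_1\omega)$.

For $\fp\mid p$, the only possible unit eigenvalue of $T(\fp)$ on the span of the forms $E_k(\theta_1,\theta_2)|\fd$ is $\theta_2(\fp)$. Hence $\theta_2(\fp)=\chi_2(\fp)$ for all $\fp\mid p$, and the hypothesis rules out the second pair. For the first pair, $\fd$ runs over the divisors of the squarefree ideal $\fn p/\fn_1\fn_2$. At each prime $\fp$ of this ideal the two eigenvalues are $\chi_2(\fp)$ and $\chi_1(\fp)\Nm(\fp)^{k-1}$, and just one is a unit. So the ordinary part is a line.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:1} and~\ref{thm:2}]
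If $p\nmid h_F$ and $\fn=1$, then $\xi$ has order prime to $p$. Together with \eqref{eq:pole}, this shows that \eqref{eq:star} holds whenever $p\nmid h_F$. Now localize Theorem~\ref{thm:general} at $\fM$. This does not change $h/I$ or the congruence modules, on which $\cH$ acts through $\lambda$. Theorem~\ref{thm:2} follows. For Theorem~\ref{thm:1}, Lemma~\ref{lem:rank} gives $M_\fM=\wt M_\fM$, and hence $\cH_\fM=\wt\cH_\fM$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The annihilator of $\cI$ in $\cH_\fM\subset h_\fm\times\Lambda$ is $0\times J$, which is free on $t=(0,A)$. The module $S_\fM$ is free, hence so is $M_\fM$. We now use Hida's duality $h\cong\Hom_\Lambda(S,\Lambda)$ for cusp forms (\cite[\S3]{Hid1}, \cite[Chapter~4]{Hid2}). It shows that $h_\fm$ is free. By the sequence $0\to\Lambda t\to\cH_\fM\to h_\fm\to0$, so are $\cH_\fM$ and its direct summand $\cI_\fM$. The pairing maps this sequence to the dual of the first sequence in \eqref{eq:seq}, and it sends $t$ to $BC_0$. So it is perfect if $B=1$.
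\end{proof}

\begin{remark}\label{rem:pole}
By \cite{Col}, the pole in \eqref{eq:pole} is present exactly when Leopoldt's conjecture holds for $F$ and $p$. It is necessary for Theorem~\ref{thm:1}. Suppose that $\fn=1$, $\xi=1$ and $\cL\in\Lambda$. The first congruence module is $\Lambda/(\cL)$ by Theorem~\ref{thm:general}. We show that $\cL\notin J$, so that the second one is different.

Lift a power of the Hasse invariant to $f\in\cR(N)$, in a large weight $k$ that is divisible by $p-1$ and in which $\sigma$ exists at level $K(N)$. Add $\sigma(\|\cdot\|^{-k}-a_0(f))$ to $f$, and then take the product of all translates under $\overline\Delta$. We may thus assume that $f$ has level one and trivial character, that $a_0(f)=\|\cdot\|^{-k}$, and that all $C(\fa,f)$ lie in the maximal ideal of $\Zb$. By Proposition~\ref{prop:const},
\[
E_k(\chi_2,\chi_2)-2^{-[F:\Q]}\zeta_F(1-k)\,\chi_2(\delta\det g)f
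\]
is a cusp form. Up to units, $eE_k(\chi_2,\chi_2)$ is $\cE_{k,1}$ and $\zeta_F(1-k)$ is $v_{k,1}(\cL)$. Applying $e$ and then any $t$ that kills $S$, we find that $v_{k,1}(\lambda(t)/\cL)$ is not a unit. Hence $\lambda(t)\neq\cL$.
\end{remark}

\end{document}
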